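# Rescaling one coordinate: a short proof of Xu's theorem on Gromov–Witten varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that, for the incidence variety $\mathrm{Fl}(1,n-1;n)$, the Gromov–Witten variety defined by a Schubert variety, a Schubert divisor and a general point is rationally connected. We give a short elementary proof by rescaling one coordinate. It shows that the variety is stably rational, and it extends to all flag varieties of type A. We also give short proofs of Xu's Chevalley formula and Littlewood–Richardson rule.

## 1. Introduction

We work over $\mathbb C$. Let $B,B^-,T\subset G=\mathrm{GL}_n$ be the groups of upper triangular, lower triangular and diagonal matrices. Let $X$ be a variety of partial flags in $\mathbb C^n$, let $d$ be an effective degree, and let $M=\overline M_{0,3}(X,d)$. For a $B$-stable Schubert variety $X_u$ and a $B^-$-stable Schubert divisor $D$, put
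$$M_d(X_u,D)=\mathrm{ev}_1^{-1}(X_u)\cap \mathrm{ev}_2^{-1}(D),\qquad \Gamma_d(X_u,D)=\mathrm{ev}_3\big(M_d(X_u,D)\big).$$
When these are non-empty, we consider the map
$$\mathrm{ev}_3: M_d(X_u,D)\longrightarrow \Gamma_d(X_u,D).\tag{1}$$

For $n\ge3$, the *incidence variety* is
$$\mathrm{Fl}(1,n-1;n)=\Big\{([x],[y])\in\mathbb P(\mathbb C^n)\times\mathbb P(\mathbb C^{n*}) : \sum x_iy_i=0\Big\}.$$
Its $B^-$-stable Schubert divisors are $\{x_1=0\}$ and $\{y_n=0\}$. A degree is a pair $d=(d_1,d_2)$.

Two irreducible varieties are *stably birational* if they become birational after multiplying each by an affine space. A variety is *stably rational* if it is stably birational to a point. A stably rational projective variety is unirational, hence rationally connected.

**Theorem 1.** *Let $X=\mathrm{Fl}(1,n-1;n)$. For all $d$, $X_u$ and $D$, the general fibre of (1) is irreducible and stably rational. In particular, it is rationally connected.*

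**Theorem 2.** *The same holds for every variety $X$ of partial flags in $\mathbb C^n$. Moreover, (1) is cohomologically trivial: $\mathrm{ev}_{3*}\mathcal O=\mathcal O$ and $R^i\mathrm{ev}_{3*}\mathcal O=0$ for $i>0$.*

### Previous results

The rational connectedness in Theorem 1 is the main theorem of Xu [Xu]. It was proved independently by Rosset [Ro]. Both proofs compare the fibre with a Gromov–Witten variety of $\mathbb P^{n-1}$. Xu's proof has four stages:

1. It constructs the comparison map using Behrend–Manin functoriality.
2. It proves surjectivity by lifting and gluing curves.
3. It proves irreducibility by Kleiman transversality and a study of fibre dimensions.
4. It applies the Graber–Harris–Starr theorem.

From this theorem Xu derives an equivariant Chevalley formula and a Littlewood–Richardson rule in quantum $K$-theory. The Chevalley formula can also be obtained from the one for complete flags [KLNS].

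Cohomological triviality of (1) in type A is a conjecture of Buch and Mihalcea, stated in [Xu]. It is also known for cominuscule varieties [BCMP2] and for symplectic Grassmannians of lines [BPX]. Lenart, Naito, Sagaki and Xu [LNSX] proved its $K$-theoretic consequence, identity (4) below, in type A and beyond. They use the quantum $K$-Chevalley formula for $G/B$, and they leave the rational connectedness of the fibres as a question [LNSX, Question 1.2].

### What is new

The proof of Theorem 1 in Section 2 uses none of the four stages above. We view the fibre as the preimage of a general hyperplane in a variety $Z$ on which $T$ acts. Rescaling one coordinate moves a general point of $Z$ into that hyperplane in exactly one way. This gives irreducibility and stable rationality together.

To my knowledge, the stable rationality in Theorem 1 and the generality of Theorem 2 are new. Theorem 2 proves the Buch–Mihalcea conjecture as stated in [Xu], and answers the question of [LNSX] in type A. Section 5 gives new short proofs of Xu's two formulas.

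Slicing torus orbits by linear conditions is a classical device. For orbit closures in Grassmannians it appears in the work of Kapranov [Ka] and Speyer [Sp]. Lemma 4 below is from [BCMP1], and Lemma 5 is a special case of [KP]. We prove both.

## 2. Proof of Theorem 1

Varieties and fibres carry their reduced structure. About stable maps we use only the foundational facts in [FP]: $M$ is a projective $G$-variety, the evaluation maps are equivariant, and the maps with smooth domain form a dense open subset.

We will use the following observation twice.

$(*)$ *Let $F$ be the zero set of a section of a line bundle on an irreducible variety $Z$. Let $E\subsetneq Z$ be closed, with no irreducible component contained in $F$. Then $F\setminus E$ is dense in $F$.*

Indeed, a component of $F$ has codimension at most one. If it lay in $E$, it would be a component of $E$.

Let $\mathbb P$ denote either $\mathbb P(\mathbb C^n)$ or $\mathbb P(\mathbb C^{n*})$.

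**Lemma 3 (rescaling).** *Let $Z$ be an irreducible $T$-variety and $\varphi:Z\to\mathbb P$ an equivariant morphism. For a general hyperplane $H$, the preimage $F=\varphi^{-1}(H)$ is either empty, or irreducible with $\mathbb C^*\times F$ birational to $Z$.*

*Proof.* Pull the coordinates of $\mathbb P$ back to $Z$ and call them $x_1,\dots,x_n$. Number them so that $Z^\circ=\{x_1\ne0\}$ is non-empty. A general $H$ has an equation $x_1=\ell(x_2,\dots,x_n)$, and it contains the image of no component of $Z\setminus Z^\circ$. By $(*)$, the set $F^\circ=F\cap Z^\circ$ is dense in $F$.

The function $r=\ell/x_1$ is regular on $Z^\circ$, and $F^\circ=\{r=1\}$. Let $\tau_t\in T$ divide $x_1$ by $t$ and fix the other coordinates. Then $r(\tau_tz)=t\,r(z)$. Hence
$$\mathbb C^*\times F^\circ\longrightarrow\{z\in Z^\circ: r(z)\neq0\},\qquad (t,z)\mapsto\tau_tz,$$
is an isomorphism, with inverse $z\mapsto\big(r(z),\tau_{r(z)}^{-1}z\big)$. Its target is open in the irreducible variety $Z$. ∎

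**Lemma 4.** *Let $Y$ be an irreducible projective $B$-variety and $f:Y\to X$ an equivariant morphism. Then $f(Y)$ is a Schubert variety. If $C$ is its open cell and $p\in C$ is the $T$-fixed point, then $f^{-1}(C)\cong C\times f^{-1}(p)$ over $C$. In particular, $f^{-1}(p)$ is an irreducible $T$-variety that is stably birational to $Y$.*

*Proof.* The image is closed, irreducible and $B$-stable, so it is a Schubert variety. By the Bruhat decomposition, $C$ is an affine space and there is a morphism $s:C\to B$ with $s(c)p=c$. The required isomorphism is $(c,z)\mapsto s(c)z$. ∎

**Lemma 5.** *For $X=\mathrm{Fl}(1,n-1;n)$, the variety $M$ is irreducible and rational.*

*Proof.* By symmetry assume $d_1\le d_2$. It suffices to treat maps with domain $\mathbb P^1$, marked at $0,1,\infty$. Let $S_e$ be the space of binary forms of degree $e$. Such a map is a pair
$$([x],[y])\in\mathbb P(S_{d_1}^n)\times\mathbb P(S_{d_2}^n),\qquad \sum x_iy_i=0,$$
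in which neither tuple has a common zero.

Fix a tuple $x$ without common zero. Two general linear combinations $f,g$ of the $x_i$ are coprime, so
$$\dim(fS_{d_2}+gS_{d_2})=2(d_2+1)-(d_2-d_1+1)=\dim S_{d_1+d_2}.$$
Thus the linear map $S_{d_2}^n\to S_{d_1+d_2}$, $y\mapsto\sum x_iy_i$, is surjective. Its kernels therefore form a vector bundle over an open subset of $\mathbb P(S_{d_1}^n)$. Our space of maps is open in the projectivization of this bundle. It is non-empty, since it contains the pair $x=(s^{d_1},t^{d_1},0,\dots)$, $y=(t^{d_2},-s^{d_1}t^{d_2-d_1},s^{d_2},0,\dots)$. ∎

**Proof of Theorem 1.** Apply Lemma 4 to $\mathrm{ev}_1:M\to X$ and translate by $G$. By Lemma 5, this shows that $\mathrm{ev}_1$ is Zariski locally trivial, with irreducible and stably rational fibre. Since $X_u$ is rational,
$$Y=\mathrm{ev}_1^{-1}(X_u)$$
is irreducible and stably rational.

Now apply Lemma 4 to $\mathrm{ev}_3:Y\to X$. Its image is a Schubert variety $\Gamma$, with open cell $C$ and $T$-fixed point $p\in C$. The fibre
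$$Z=Y\cap\mathrm{ev}_3^{-1}(p)$$
is an irreducible, stably rational $T$-variety.

Write $D=\pi^{-1}(H_0)$, where $\pi:X\to\mathbb P$ is one of the two projections and $H_0$ is the $B^-$-stable hyperplane. Put $\varphi=\pi\circ\mathrm{ev}_2:Z\to\mathbb P$. For $g\in B$,
$$M_d(X_u,D)\cap \mathrm{ev}_3^{-1}(gp)=g\cdot\varphi^{-1}(g^{-1}H_0).\tag{2}$$

*Suppose $D\cdot d>0$.* Every stable map of degree $d$ meets $D$. Its second marking can be moved to any point of the curve, by forgetting it, reinserting it and stabilizing. Hence $\Gamma_d(X_u,D)=\Gamma$, and all the fibres (2) are non-empty.

The $B$-orbit of $H_0$ is dense in the space of hyperplanes. So Lemma 3 applies to $g^{-1}H_0$ for all $g$ in a dense open set $B'\subset B$. By (2), the fibres over the dense open set $B'p\subset\Gamma$ are irreducible and stably birational to $Z$.

*Suppose $D\cdot d=0$.* Then $\pi\circ\mathrm{ev}_2=\pi\circ\mathrm{ev}_3$. Hence $\Gamma_d(X_u,D)=\Gamma\cap D$, and the fibre over any point $gp\in C\cap D$ is $gZ$. Every component of $\Gamma\setminus C$ contains the $B$-fixed point of $X$, which is not on $D$. By $(*)$, the set $C\cap D$ is dense in $\Gamma\cap D$. ∎

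This completes the proof of Xu's main theorem. The remaining sections give the extension and the applications.

## 3. All flag varieties of type A

**Lemma 6.** *Let $Z$ be an irreducible $T$-variety and $\varphi:Z\to\mathrm{Gr}(k,n)$ an equivariant morphism. For a general subspace $W\subset\mathbb C^n$ of codimension $k$, the set $F=\{z:\varphi(z)\cap W\ne0\}$ is either empty, or irreducible and stably birational to $Z$.*

*Proof.* Consider the projective bundle $Z'=\{(z,[x]):x\in\varphi(z)\}$ over $Z$, and its closed subset $F'=\{x\in W\}$. At least $k$ coordinates are not identically zero on $Z'$, say $x_1,\dots,x_k$. Put $Z^\circ=\{x_1\cdots x_k\ne0\}\subset Z'$.

Every component of $F'$ has codimension at most $k$ in $Z'$. On the other hand, $F'\setminus Z^\circ$ is cut out of $Z'\setminus Z^\circ$ by $k$ general hyperplanes, so it is empty or has codimension greater than $k$. Thus $F^\circ=F'\cap Z^\circ$ is dense in $F'$.

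A general $W$ has equations $x_i=\ell_i(x_{k+1},\dots,x_n)$ for $1\le i\le k$. The matrix $\mathrm{diag}(t_1^{-1},\dots,t_k^{-1},1,\dots,1)$ multiplies $r_i=\ell_i/x_i$ by $t_i$. As in Lemma 3, we obtain
$$(\mathbb C^*)^k\times F^\circ\cong\{r_1\cdots r_k\neq0\}\subset Z^\circ.$$
So $F'$, if non-empty, is irreducible and stably birational to $Z'$, hence to $Z$.

Its image $F$ is then irreducible. Over the dense open subset of $F$ where $\dim(\varphi(z)\cap W)$ is minimal, $F'$ is the projectivization of a vector bundle. So $F$ is stably birational to $F'$. ∎

**Proof of the first assertion of Theorem 2.** For any flag variety, $M$ is irreducible and rational by the theorem of Kim and Pandharipande [KP]. The divisor $D$ is the preimage, under a projection $\pi:X\to\mathrm{Gr}(k,n)$, of the ample divisor
$$H_0=\{V:V\cap W_0\ne0\},\qquad W_0=\langle e_{k+1},\dots,e_n\rangle.$$
The $B$-orbit of $W_0$ is dense in $\mathrm{Gr}(n-k,n)$, and the $B$-fixed flag is not on $D$. The proof of Theorem 1 therefore applies, with [KP] in place of Lemma 5 and Lemma 6 in place of Lemma 3. ∎

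## 4. Cohomological triviality

We pass from fibres to cohomology as in [Xu], using two standard results.

* **(K)** A surjective morphism of irreducible projective varieties with rational singularities is cohomologically trivial if its general fibre is rationally connected. This follows from [Ko, Theorem 7.1]; see [BM, Theorem 3.1] and [BCMP1, Proposition 5.2].
* **(R)** For opposite Schubert varieties $X_u,X^v$, the scheme $\mathrm{ev}_1^{-1}(X_u)\cap\mathrm{ev}_2^{-1}(X^v)$ is empty or is a unirational variety with rational singularities [BCMP1, Corollaries 3.1 and 3.3]. Its class in $K$-theory is $\mathrm{ev}_1^*[\mathcal O_{X_u}]\cdot\mathrm{ev}_2^*[\mathcal O_{X^v}]$ [BM, §4.1]. For $d=0$, this covers the Richardson varieties $X_u\cap X^v$.

In particular, the source of (1) is reduced as a scheme. Since the characteristic is zero, its general scheme-theoretic fibre is reduced too.

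We saw that the target of (1) is $\Gamma$ or $\Gamma\cap D$. By (R), source and target are irreducible with rational singularities. So (K) completes the proof of Theorem 2. ∎

Write $\mathcal O_u=[\mathcal O_{X_u}]$ and $\Gamma_d(X_u)=\Gamma$. Let $\chi$ be the equivariant Euler characteristic, and define
$$I_d(\sigma_1,\sigma_2,\sigma_3)=\chi_M\Big(\prod_i\mathrm{ev}_i^*\sigma_i\Big),\qquad I_d(\sigma,\tau)=I_d(\sigma,1,\tau).$$
These invariants are symmetric in their arguments. By (K), the map $Y\to\Gamma$, whose general fibre is $Z$, is also cohomologically trivial. The projection formula for this map and for (1) gives
$$I_d(\sigma,\mathcal O_u)=\chi_X\big(\sigma\cdot[\mathcal O_{\Gamma_d(X_u)}]\big),\tag{3}$$
$$I_d(\sigma,[\mathcal O_D],\mathcal O_u)=\chi_X\big(\sigma\cdot[\mathcal O_{\Gamma_d(X_u,D)}]\big)=\begin{cases}I_d(\sigma,\mathcal O_u)&\text{if }D\cdot d>0,\\ I_d(\sigma\cdot[\mathcal O_D],\mathcal O_u)&\text{if }D\cdot d=0.\end{cases}\tag{4}$$

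## 5. The quantum $K$-ring of the incidence variety

Let $X=\mathrm{Fl}(1,n-1;n)$. The module $QK_T(X)=K_T(X)[[q_1,q_2]]$ carries the non-degenerate pairing $(\!(\sigma,\tau)\!)=\sum_dq^dI_d(\sigma,\tau)$. Its product is defined by
$$(\!(\sigma_1\star\sigma_2,\tau)\!)=\sum_d q^dI_d(\sigma_1,\sigma_2,\tau).$$
The product is commutative and associative, with unit $1$ [Gi, Lee].

For $1\le i\ne j\le n$, the Schubert varieties are cut out of $X$ as follows:
$$X_{i,j}=\{x_{i+1}=\dots=x_n=y_1=\dots=y_{j-1}=0\},$$
$$X^{i,j}=\{x_1=\dots=x_{i-1}=y_{j+1}=\dots=y_n=0\}.$$

We use Xu's extended indexing. All congruences of indices are modulo $n$. Let $\Lambda=\{(i,j)\in\mathbb Z^2:i\ge1,\ j\le n\}$. Each $(i,j)\in\Lambda$ is uniquely $(\bar\imath+nd_1,\ \bar\jmath-nd_2)$ with $1\le\bar\imath,\bar\jmath\le n$, and we call $d=(d_1,d_2)$ its degree. For $i\not\equiv j$, put
$$\mathcal O^{i,j}=q^d[\mathcal O_{X^{\bar\imath,\bar\jmath}}].$$
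For $i\equiv j$, we make the additional definition
$$\mathcal O^{i,j}=\mathcal O^{i+1,j}+\mathcal O^{i,j-1}-\mathcal O^{i+1,j-1}.\tag{5}$$
The right side is already defined because $n\ge3$.

Let $a=\mathcal O^{2,n}$ and $b=\mathcal O^{1,n-1}$ be the divisor classes. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard characters of $T$, and put $\alpha_i=[\mathbb C_{\varepsilon_{\bar\imath}-\varepsilon_1}]$ and $\beta_j=[\mathbb C_{\varepsilon_n-\varepsilon_{\bar\jmath}}]$.

### The Chevalley formula

For $(k,l)\in\Lambda$ of degree $d$ with $k\not\equiv l$, let $\lambda_{k,l}(\sigma)$ be the coefficient of $q^d$ in $(\!(\sigma,[\mathcal O_{X_{\bar k,\bar l}}])\!)$. By non-degeneracy, the values $\lambda_{k,l}(\sigma)$ determine $\sigma$.

**Lemma 7.** *For all $(i,j)\in\Lambda$, the value $\lambda_{k,l}(\mathcal O^{i,j})$ is $1$ if $i\le k$ and $j\ge l$, and is $0$ otherwise.*

*Proof.* First take $i\neq j$ and $k\neq l$ in $\{1,\dots,n\}$. We claim that a stable map of degree $d$ joins $X_{k,l}$ to $X^{i,j}$ if and only if
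$$(d_1>0\text{ or }i\le k)\quad\text{and}\quad(d_2>0\text{ or }j\ge l).$$
The conditions are necessary, since $[x]$ is constant when $d_1=0$ and $[y]$ is constant when $d_2=0$. For sufficiency we may assume $d_1,d_2\le1$, because attaching lines raises the degree. Let $p_{r,s}=([e_r],[e_s^*])$, so that $p_{k,l}\in X_{k,l}$.

* If $d=0$, then $p_{k,l}\in X^{i,j}$.
* If $d=(1,0)$, then $X^{i,j}$ contains $p_{i,l}$ when $i\neq l$, and $p_{j,l}$ when $i=l$. A line of degree $(1,0)$ joins this point to $p_{k,l}$. The case $d=(0,1)$ is symmetric.
* If $d=(1,1)$, take two general points $([x],[y])$ and $([x'],[y'])$, scaled so that $y(x')+y'(x)=0$. They lie on the curve $([sx+tx'],[sy+ty'])$ in $X$. Since $M$ is projective, any two points are joined.

This proves the claim. A non-empty Richardson variety has Euler characteristic $1$, by (R) and (K). So (3) and the claim give the lemma for all $i\not\equiv j$.

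For $i\equiv j$, apply inclusion–exclusion to (5). The result is the indicator function of the quadrant $\{k\ge i,\ l\le j\}$ with its corner $(i,j)$ removed. The corner does not occur, because $k\not\equiv l$. ∎

**Theorem 8 (Xu).** *For $(i,j)\in\Lambda$ with $i\not\equiv j$,*
$$\mathcal O^{i,j}\star a=(1-\alpha_i)\mathcal O^{i,j}+\alpha_i\mathcal O^{i+1,j},\qquad \mathcal O^{i,j}\star b=(1-\beta_j)\mathcal O^{i,j}+\beta_j\mathcal O^{i,j-1}.$$

When $i+1\equiv j$, expanding the last terms by (5) gives the formulas as Xu states them.

*Proof.* The two formulas are exchanged by the symmetry $x_r\leftrightarrow y_{n+1-r}$, $\varepsilon_r\leftrightarrow-\varepsilon_{n+1-r}$. We prove the first. After removing a power of $q$, we may assume $1\le i,j\le n$. We apply $\lambda_{k,l}$ to both sides, where $(k,l)$ has degree $d$.

Suppose $d_1>0$. By (4), the left side gives $\lambda_{k,l}(\mathcal O^{i,j})$. Since $k>n\ge i$, Lemma 7 shows that this also equals $\lambda_{k,l}(\mathcal O^{i+1,j})$. So the two sides agree.

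Suppose $d_1=0$. By (4), the left side gives $\lambda_{k,l}(\mathcal O^{i,j}\cdot a)$. Since $\lambda_{k,l}$ kills multiples of $q_1$, it suffices to prove the formula for the ordinary product, modulo $q_1$.

The coordinates $x_1$ and $x_i$ are sections of the same line bundle. Comparing their weights gives
$$(1-a)\cdot\mathcal O^{i,j}=\alpha_i\big(\mathcal O^{i,j}-[\mathcal O_E]\big),$$
where $E$ is the divisor $\{x_i=0\}$ on $X^{i,j}$. It remains to check that $[\mathcal O_E]=\mathcal O^{i+1,j}$ modulo $q_1$.

* If $i=n$, both are zero.
* If $i<n$ and $i+1\ne j$, then $E=X^{i+1,j}$.
* If $i+1=j$, the equation of $X$ restricts to $x_jy_j=0$. So $E$ is the reduced union $X^{j+1,j}\cup X^{j,j-1}$, with intersection $X^{j+1,j-1}$. This matches (5). For $j=n$, the pieces with first index $n+1$ are empty, and the corresponding terms of (5) are multiples of $q_1$. ∎

### The Littlewood–Richardson rule

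Now pass to the non-equivariant ring $QK(X)$ and omit the sign $\star$. Theorem 8 reads
$$a\,\mathcal O^{i,j}=\mathcal O^{i+1,j},\qquad b\,\mathcal O^{i,j}=\mathcal O^{i,j-1}\qquad(i\not\equiv j).\tag{6}$$
Let $\mathbb K$ be the fraction field of $\mathbb Z[[q_1,q_2]]$. The ring $QK(X)$ embeds in the finite-dimensional $\mathbb K$-algebra $A$ obtained by extending scalars. Put
$$h=a+b-ab,\qquad m(i,j)=\lceil (i-j)/n\rceil.$$

**Lemma 9.** *The element $h$ is a unit of $A$, and $\mathcal O^{i,j}=a^{i-1}b^{n-j}h^{-m(i,j)}$ for all $(i,j)\in\Lambda$.*

*Proof.* If $i\equiv j$, then (6) gives $a\mathcal O^{i,j-1}=\mathcal O^{i+1,j-1}=b\mathcal O^{i+1,j}$. Multiplying (5) by $a$ and by $b$ therefore yields
$$a\,\mathcal O^{i,j}=h\,\mathcal O^{i+1,j},\qquad b\,\mathcal O^{i,j}=h\,\mathcal O^{i,j-1}\qquad(i\equiv j).$$
Starting from $\mathcal O^{1,n}=1$, these identities and (6) give, by induction on $i-j$,
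$$h^{m(i,j)}\mathcal O^{i,j}=a^{i-1}b^{n-j}.$$
Taking $(i,j)=(n+1,n)$ and $(1,0)$ gives $hq_1=a^n$ and $hq_2=b^n$.

If $h$ were not a unit, it would vanish in some residue field of $A$. In that field $a=b=0$. For $1\le i\le n$, the classes $\mathcal O^{i,i}=a^{i-1}b^{n-i}$ and $\mathcal O^{i+1,i-1}=b\mathcal O^{i+1,i}$ would then vanish, so (5) would give $\mathcal O^{i+1,i}=-\mathcal O^{i,i-1}$. Hence
$$q_1=\mathcal O^{n+1,n}=(-1)^n\mathcal O^{1,0}=(-1)^nq_2.$$
This is false in a field containing $\mathbb K$. ∎

**Theorem 10 (Xu).** *Let $1\le i\neq j\le n$ and $1\le k\ne l\le n$. Put $r=i+k-1$ and $s=j+l-n$. Let $\mu$ be the number of the inequalities $i>j$ and $k>l$ that hold. Then in $QK(X)$,*
$$\mathcal O^{i,j}\star\mathcal O^{k,l}=\begin{cases}\mathcal O^{r,s}&\text{if }r-s<n\mu,\\ \mathcal O^{r+1,s}+\mathcal O^{r,s-1}-\mathcal O^{r+1,s-1}&\text{if }r-s\ge n\mu.\end{cases}$$

*Proof.* We have $\mu=m(i,j)+m(k,l)$, so by Lemma 9 the product is $a^{r-1}b^{n-s}h^{-\mu}$. Both $i-j-n\,m(i,j)$ and $k-l-n\,m(k,l)$ lie between $1-n$ and $-1$. Hence
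$$1-n\le r-s-n\mu\le n-3.$$
If $r-s<n\mu$, then $m(r,s)=\mu$, and the product is $\mathcal O^{r,s}$. Otherwise $m$ takes the value $\mu+1$ at each of $(r+1,s)$, $(r,s-1)$ and $(r+1,s-1)$. Multiplying the product by $1=(a+b-ab)h^{-1}$ gives the three stated terms. ∎
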